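\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A Simple Rounding Algorithm for Experimental Design\\ with Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the rounding theorem of Lau and Zhou for D/A-design with knapsack constraints. One argument covers both objectives, and it has two steps.
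\begin{itemize}
\item Weight is exchanged at random between pairs of vectors of small leverage, in such a way that the objective value never gets worse.
\item The remaining fractional entries, whose total variance is $O(d)$, are rounded by proportional volume sampling.
\end{itemize}
A single potential function controls the cost of both steps. The proof does not use regret minimization, a bound on the minimum eigenvalue of the solution, Freedman's inequality, or convex duality.
\end{abstract}

\section{Introduction}

An instance of experimental design with knapsack constraints consists of vectors $v_1,\dots,v_n\in\R^d$, cost vectors $c^{(1)},\dots,c^{(m)}\in\R^n_+$, and budgets $b_1,\dots,b_m$. Write $M(z):=\sum_{k=1}^n z_kv_kv_k^\top$. We look for $z\in\{0,1\}^n$ with $\inner{c^{(r)}}{z}\le b_r$ for every $r\in[m]$, under one of two criteria.
\begin{itemize}
\item D-design: $\det(M(z))^{1/d}$ should be large.
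\item A-design: $\tr(M(z)^{-1})$ should be small.
\end{itemize}
No vector may be used twice, so this is the setting without repetition. Replacing $\{0,1\}^n$ by $[0,1]^n$ gives a convex relaxation, whose feasible points we call fractional solutions.

\subsection{Our Results}

The main rounding theorem of Lau and Zhou~\cite[Theorem~1.4]{LZ22} says that a fractional solution can be rounded almost without loss once every budget can pay for $2d/\eps$ vectors. We prove it in the following form.

\begin{theorem}\label{t:main}
Let $x$ be a fractional solution to D/A-design with knapsack constraints. Let $0<\eps\le\frac1{200}$, and suppose that $b_r\ge 2d\|c^{(r)}\|_\infty/\eps$ for all $r\in[m]$. A randomized polynomial time algorithm finds $z\in\{0,1\}^n$ such that, with probability at least $1-\frac{300}{\eps}e^{-d/2000}$,
\begin{align*}
\det(M(z))^{1/d}&\ge(1-\eps)\det(M(x))^{1/d} &&\text{for D-design,}\\
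\tr(M(z)^{-1})&\le(1+\eps)\tr(M(x)^{-1}) &&\text{for A-design.}
\end{align*}
For each $r\in[m]$, the constraint $\inner{c^{(r)}}{z}\le b_r$ holds with probability at least $1-e^{-\eps d/1250}$.
\end{theorem}

The statement in~\cite{LZ22} has the same assumptions on $\eps$ and on the budgets, the ratios $1-O(\eps)$ and $1+\eps$, and the probability $1-e^{-\Omega(\eps d)}$ for each constraint. It requires $x$ to be optimal, and it allows the objective guarantee to fail with probability $O\big((d^2+m)^2\eps^{-2}e^{-\Omega(\sqrt d)}\big)$. So it follows from Theorem~\ref{t:main}. Our exchange algorithm is different from theirs, as it exchanges fractional weights and ends with a sampling step. Both algorithms are described in exact real arithmetic.

We derive Theorem~\ref{t:main} from a statement about an algorithm that never looks at the costs. To treat the two criteria together, let
\[
f(y):=\det(M(y))^{-1/d}\ \text{ for D-design},\qquad f(y):=\tr(M(y)^{-1})\ \text{ for A-design},
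\]
with $f(y):=\infty$ if $M(y)$ is singular. In both cases $f$ is to be minimized, and $f(\rho y)=f(y)/\rho$ for $\rho>0$.

\begin{theorem}\label{t:round}
Given $x\in[0,1]^n$ with $M(x)\succ0$ and $\gamma\in(0,1]$, the algorithm of Section~\ref{s:knapsack} returns $z\in\{0,1\}^n$ with $f(z)\le(1+\gamma)f(x)$, in expected time polynomial in $n$, $d$ and $1/\gamma$. For every $c\in[0,1]^n$ and $0<\theta\le\frac1{300}$,
\[
\frac1\theta\ln\E\, e^{\theta\inner cz}\le(1+3\theta)\inner cx+1.7d+200\ln\frac3\gamma .
\]
\end{theorem}

\subsection{Techniques}

{\bf Previous Techniques:}
The algorithm in~\cite{LZ22} swaps vectors in and out of an integral solution, with probabilities taken from the regret minimization framework of~\cite{AZLSW21}. Its analysis shows that the normalized minimum eigenvalue reaches $\frac34$ and then stays above $\frac14$. Each objective then needs its own drift estimate, its own use of Freedman's inequality, and its own optimality conditions for the relaxation. The initial rise of the eigenvalue and the concentration of the costs are theorems from~\cite{LZ20}.

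\medskip\noindent
{\bf Analysis of the Sampling Phase:}
Suppose we round the entries of a fractional point $y$ independently and reweight each outcome $z$ by $\det M(z)$. It is known that then $\E f(z)\le f(y)$~\cite{NST19,DLM20}. Markov's inequality gives a $(1+\eps)$-approximation with probability $\Omega(\eps)$. Conditioning on this event multiplies the tail bound $e^{-\Omega(\eps d)}$ for a knapsack constraint by $O(1/\eps)$, which makes the bound useless when $\eps d\ll\log(1/\eps)$. However, if $\sum_ky_k(1-y_k)=O(d)$, then the costs are much more concentrated, and the conditioning adds only $O(\log(1/\eps))$ to a cost with entries in $[0,1]$.

\medskip\noindent
{\bf Analysis of the Exchange Phase:}
The new step is to reach such a point $y$ without increasing $f$. As in pipage rounding, we repeatedly raise one entry and lower another until one of them is integral. We move along a curve that is bent upwards just enough to cancel the second order loss in $f$. The bending adds weight, and we charge this weight to the decrease of a potential $\Psi\in[0,d]$. What is left of $\Psi$ at the end pays for the sampling phase.

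\subsection{Previous Work}

{\bf Volume sampling:}
For one cardinality constraint without repetition, a $(1\pm\eps)$-approximation with budget $\Omega(\frac d\eps+\frac1{\eps^2}\log\frac1\eps)$ is due to Singh and Xie~\cite{SX18} for D-design. Nikolov, Singh and Tantipongpipat~\cite{NST19} obtained the same for A-design by introducing proportional volume sampling. The variant that we use is the regularized determinantal point process of Derezi\'nski, Liang and Mahoney~\cite{DLM20}, with zero regularizer. Proposition~\ref{p:sample}(a) is their result, and we include its short proof. Their formula for the marginals identifies our potential $\Psi(y)$ as the expected number of vectors sampled in excess of $\sum_ky_k$.

\medskip\noindent
{\bf Local search and interlacing polynomials:}
Lau, Wang and Zhou~\cite{LWZ23} extended the analysis of~\cite{LZ22} to $p$-norm objectives with the same tools. They later found a much simpler analysis by interlacing polynomials~\cite{LWZ25}. It covers one cardinality constraint with repetition, and they leave open its extension to the setting without repetition. We know of no earlier proof of the full knapsack theorem that avoids the machinery of~\cite{LZ20,LZ22}. That machinery also handles E-design, which we do not consider.

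\medskip\noindent
{\bf Dependent rounding:}
Rounding two entries at a time goes back to Ageev and Sviridenko~\cite{AS04} and, in randomized form, to Srinivasan~\cite{Sri01}. We prove concentration by tracking a pessimistic estimator that is unknown to the algorithm, in the manner of Harvey and Olver~\cite{HO14}. The bending of our curve plays the role of the leverage-type corrections in the swap rules of~\cite{AZLSW21,LZ22}. Potentials that give each fractional entry a concave weight times a leverage-type quantity also appear in recent algorithms for the Kadison--Singer problem~\cite{EJ26,JSS26}. No result from the papers in this subsection is assumed below.

\section{Preliminaries}\label{s:prelim}

\subsection{Linear Algebra}

We discard zero vectors, so that all $v_k\ne0$. At a point $y\in[0,1]^n$ with $M=M(y)\succ0$, define
\[
U_k:=M^{-1/2}v_kv_k^\top M^{-1/2},\qquad \ell_k:=\tr(U_k)=v_k^\top M^{-1}v_k .
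\]
We call $\ell_k$ the \emph{leverage} of $k$ at $y$. Each $U_k$ is positive semidefinite of rank one, so $U_k^2=\ell_kU_k$ and $0\le\tr(U_iU_j)\le\ell_i\ell_j$. Also $\sum_ky_kU_k=I$, and taking traces gives $\sum_ky_k\ell_k=d$. Hence
\begin{equation}\label{e:psi}
\Psi(y):=\sum_{k=1}^ny_k(1-y_k)\ell_k=d-\sum_{k=1}^ny_k^2\ell_k\ \in[0,d].
\end{equation}
An index $k$ is \emph{light} at $y$ if $0<y_k<1$ and $\ell_k\le\frac1{100}$. For a step $\delta\in\R^n$ we write
\begin{equation}\label{e:delta}
\Delta:=\sum_{k=1}^n\delta_kU_k,\qquad\text{so that}\qquad M(y+\delta)=M^{1/2}(I+\Delta)M^{1/2}.
\end{equation}

\subsection{An Inequality for the Objective Functions}

Let $G:=M^{-1}$ for A-design and $G:=\frac{f(y)}d I$ for D-design, and let $g_k:=\tr(GU_k)>0$. Then $f(y)=\tr(G)$, and
\begin{equation}\label{e:tangent}
f(y+\delta)\le\tr\big(G(I+\Delta)^{-1}\big)\qquad\text{whenever } I+\Delta\succ0 .
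\end{equation}
By~\eqref{e:delta}, this is an equality for A-design. For D-design it is the AM-GM inequality for the eigenvalues of $(I+\Delta)^{-1}$.

\subsection{Proportional Volume Sampling}

Let $\mu_y$ be the product distribution on $\{0,1\}^n$ with mean $y$. Changing $y_k$ is a rank-one update of $M(y)$, so every minor of $M(y)$ is affine in each $y_k$ separately. Therefore the determinant and the adjugate satisfy
\begin{equation}\label{e:minors}
\E_{z\sim\mu_y}\det M(z)=\det M(y),\qquad \E_{z\sim\mu_y}\adj M(z)=\adj M(y).
\end{equation}
In particular, when $M(y)\succ0$,
\[
\nu_y(z):=\mu_y(z)\,\frac{\det M(z)}{\det M(y)}
\]
is a probability distribution. To sample from it in polynomial time, start from $w=y$ and fix the entries in order. Set $w_k$ to $1$ with probability $w_k\det M(w^{k\gets1})/\det M(w)$, and to $0$ with the remaining probability $(1-w_k)\det M(w^{k\gets0})/\det M(w)$. Here $w^{k\gets a}$ is $w$ with its $k$-th entry replaced by $a$. The product of these probabilities telescopes to $\nu_y(z)$.

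\section{Rounding for D/A-Design with Knapsack Constraints}\label{s:knapsack}

In the following algorithm, $U_k$, $\ell_k$, $G$ and $g_k$ always refer to the current point $y$.

\begin{framed}
\noindent{\bf Exchange-and-Sample Algorithm}

\noindent Input: $x\in[0,1]^n$ with $M(x)\succ0$, and $\gamma\in(0,1]$.
\begin{enumerate}
\item Set $y\gets x$.
\item While at least three indices are light at $y$, set $y\gets\mathrm{Exchange}(y)$.
\item Draw independent samples $z\sim\nu_y$ until $f(z)\le(1+\gamma)f(y)$. Return the last sample.
\end{enumerate}
\end{framed}

\begin{framed}
\noindent{\bf Exchange Subroutine}
\begin{enumerate}
\item Choose light indices $i\ne j$ with
\begin{equation}\label{e:pair}
\tr(GU_iU_j)\ge-\tfrac12\sqrt{g_i\ell_i\cdot g_j\ell_j}.
\end{equation}
\item Describe the steps $(\delta_i,\delta_j)\in[-y_i,1-y_i]\times[-y_j,1-y_j]$ in the coordinates
\[
\xi_k:=\delta_k-1.52\,\ell_k\delta_k^2\qquad(k=i,j).
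\]
In these coordinates the steps again form a rectangle.
\item The line $g_i\xi_i+g_j\xi_j=0$ meets the boundary of this rectangle in two points. Choose one of them at random so that $\E\,\xi_i=\E\,\xi_j=0$.
\item Return $y+\delta$, where $\delta$ is the corresponding step and $\delta_k=0$ for $k\ne i,j$.
\end{enumerate}
\end{framed}

\subsubsection*{Proof Outline and Organization}

Fix $c\in[0,1]^n$ and $0<\theta\le\frac1{300}$. The whole cost analysis uses the potential
\[
\Phi(y):=\inner cy+3\theta\sum_{k=1}^nc_ky_k(1-y_k)+1.7\,\Psi(y).
\]
The middle term absorbs the random fluctuation of the cost during the exchanges, and the last term pays for the added weight. The numerical constants are chosen so that the coefficient $1.7$ is smaller than the constant $2$ in the assumption on the budgets. We prove one proposition for each phase.

\begin{proposition}[Exchange]\label{p:exchange}
Suppose that $M(y)\succ0$ and at least three indices are light at $y$. Then $y'=\mathrm{Exchange}(y)$ is well-defined, lies in $[0,1]^n$, and has fewer fractional entries than $y$. Moreover,
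\[
\text{\rm(a)}\quad f(y')\le f(y)\ \text{ always},\qquad\qquad
\text{\rm(b)}\quad \E\, e^{\theta\Phi(y')}\le e^{\theta\Phi(y)}.
\]
\end{proposition}

\begin{proposition}[Sampling]\label{p:sample}
Suppose that $M(y)\succ0$ and at most two indices are light at $y$. Let $z\sim\nu_y$ and $s:=\frac1{200}$. Then
\[
\text{\rm(a)}\quad \E f(z)\le f(y),\qquad\qquad
\text{\rm(b)}\quad \E\, e^{s\inner cz}\le\tfrac32\,e^{s\Phi(y)}.
\]
\end{proposition}

Section~\ref{ss:main} deduces the two theorems from these propositions, which are proved in Sections~\ref{ss:exchange} and~\ref{ss:sample}.

\subsection{Main Approximation Results}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{t:round}]
By Proposition~\ref{p:exchange}, $f$ never increases during the exchanges, so $M(y)$ stays positive definite. There are at most $n$ exchanges, and the final point $y$ satisfies $f(y)\le f(x)$ and $\E\,e^{\theta\Phi(y)}\le e^{\theta\Phi(x)}$.

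Condition on $y$. By Proposition~\ref{p:sample}(a) and Markov's inequality, each sample is accepted with probability at least $\frac\gamma{1+\gamma}\ge\frac\gamma2$. This gives the running time, and the output satisfies $f(z)\le(1+\gamma)f(x)$. The output has distribution $\nu_y$ conditioned on acceptance, so Proposition~\ref{p:sample}(b) gives $\E[e^{s\inner cz}\mid y]\le\frac3\gamma e^{s\Phi(y)}$. As $\theta/s=200\theta\le1$, Jensen's inequality yields
\[
\E\big[e^{\theta\inner cz}\mid y\big]\le(3/\gamma)^{200\theta}e^{\theta\Phi(y)} .
\]
Now take the expectation over $y$, and use $\Phi(x)\le(1+3\theta)\inner cx+1.7d$, which follows from~\eqref{e:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $M(x)$ is singular or $\frac{300}\eps e^{-d/2000}\ge1$, then the claim about the objective is vacuous, and $z=0$ satisfies all constraints. So assume that $M(x)\succ0$ and $200\ln\frac{300}\eps\le\frac d{10}$. Set
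\[
\gamma:=\frac\eps{100},\qquad\theta:=\frac\eps{50},\qquad\rho:=\frac{1+\gamma}{1+\eps}\le1-0.98\eps,
\]
and apply Theorem~\ref{t:round} to $\rho x$. The output satisfies $f(z)\le(1+\gamma)f(x)/\rho=(1+\eps)f(x)$, which gives the required ratio for either objective.

Consider a constraint $\inner cz\le b$ with $c\ne0$, scaled so that $\|c\|_\infty=1$. Then $\eps b\ge2d$, and so
\begin{equation}\label{e:slack}
1.7d+200\ln\frac{300}\eps\le0.9\,\eps b .
\end{equation}
Since $\inner cx\le b$, Theorem~\ref{t:round} gives
\[
\frac1\theta\ln\E\,e^{\theta\inner cz}\le(1+0.06\eps)(1-0.98\eps)b+0.9\,\eps b\le b-0.02\,\eps b\le b-0.04d .
\]
By Markov's inequality, $\Pr[\inner cz>b]\le e^{-0.04\theta d}=e^{-\eps d/1250}$.

To bound the running time in the worst case, return $z=0$ if the first $\lceil2d/\gamma\rceil$ samples are all rejected. This violates no constraint, and it happens with probability at most $(1-\gamma/2)^{2d/\gamma}\le e^{-d}$.
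\end{proof}

\begin{remark}
Like the theorem in~\cite{LZ22}, Theorem~\ref{t:main} says nothing about the objective when $\eps$ is extremely small in terms of $d$. If $b_r\ge(2d+250\ln\frac{300}\eps)\|c^{(r)}\|_\infty/\eps$ for all $r$, then~\eqref{e:slack} holds for every $d$ and every $\eps\le\frac1{200}$. The same proof then gives the objective guarantee with probability at least $1-e^{-d}$, together with the same bound for each constraint.
\end{remark}

\subsection{Analysis of the Exchange Phase}\label{ss:exchange}

This subsection proves Proposition~\ref{p:exchange}. A sum with no range shown is over $k\in\{i,j\}$.

\subsubsection{The Subroutine is Well-Defined}

Since $G\succ0$, the form $(A,B)\mapsto\tr(GAB)$ is an inner product on symmetric matrices, in which $U_k$ has squared norm $g_k\ell_k$. Among any three unit vectors, some two have inner product at least $-\frac12$, because the squared norm of their sum is nonnegative. Applying this to the normalized matrices $U_k$ of three light indices gives a pair satisfying~\eqref{e:pair}.

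As $\ell_k\le\frac1{100}$, the map $\delta_k\mapsto\xi_k$ is strictly increasing on $[-1,1]$ and fixes $0$. So the change of coordinates preserves signs, and it maps the rectangle of steps bijectively onto a rectangle with the origin in its interior, boundary to boundary. The two points in Step~3 lie on opposite sides of the origin, so one of them can be chosen at random with mean zero. For either choice, $y'\in[0,1]^n$ and one of $y_i',y_j'$ is integral. Since $g_i,g_j>0$, we also have $\delta_i\delta_j<0$. Thus only one term of $\Delta$ is negative, and $\Delta\succeq-\frac1{100}I$.

\subsubsection{Change of the Objective Value}

\begin{proof}[Proof of Proposition~\ref{p:exchange}(a)]
By $\delta_i\delta_j<0$, \eqref{e:pair} and the AM-GM inequality,
\[
\tr(G\Delta^2)=\sum g_k\ell_k\delta_k^2+2\delta_i\delta_j\tr(GU_iU_j)\le\frac32\sum g_k\ell_k\delta_k^2 .
\]
The identity $\frac1{1+t}=1-t+\frac{t^2}{1+t}$ and the bound $\Delta\succeq-\frac1{100}I$ give $(I+\Delta)^{-1}\preceq I-\Delta+\frac{100}{99}\Delta^2$. As $\frac32\cdot\frac{100}{99}\le1.52$, it follows from~\eqref{e:tangent} that
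\[
f(y')\le f(y)-\sum g_k\delta_k+1.52\sum g_k\ell_k\delta_k^2=f(y)-\sum g_k\xi_k=f(y).\qedhere
\]
\end{proof}

\subsubsection{Change of the Potential}

The bending adds weight $1.52\sum\ell_k\delta_k^2$. The next lemma shows that, apart from a linear term, $\Psi$ drops by almost $\sum\ell_k\delta_k^2$.

\begin{lemma}\label{l:psi}
There are numbers $a_k$ with $|a_k|\le2\ell_k$, not depending on $\delta$, such that
\[
\Psi(y')-\Psi(y)\le\sum a_k\delta_k-0.96\sum\ell_k\delta_k^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{e:delta}, the leverage of $k$ at $y'$ is $\tr(U_k(I+\Delta)^{-1})$. This is at least $\ell_k-\tr(U_k\Delta)$, because $(I+\Delta)^{-1}\succeq I-\Delta$. Let $N:=\sum_{k=1}^ny_k^2U_k$, so that $0\preceq N\preceq I$. By the second expression in~\eqref{e:psi},
\begin{align*}
\Psi(y')-\Psi(y)&\le\sum_{k=1}^ny_k^2\ell_k-\sum_{k=1}^n(y_k')^2\big(\ell_k-\tr(U_k\Delta)\big)\\
&=\sum\big(\tr(NU_k)-2y_k\ell_k\big)\delta_k-\sum\ell_k\delta_k^2+\sum\big((y_k')^2-y_k^2\big)\tr(U_k\Delta).
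\end{align*}
Take $a_k:=\tr(NU_k)-2y_k\ell_k\in[-2\ell_k,\ell_k]$. We have $|(y_k')^2-y_k^2|\le2|\delta_k|$ and $|\tr(U_k\Delta)|\le\ell_k(\ell_i|\delta_i|+\ell_j|\delta_j|)$. So, by Cauchy--Schwarz, the last sum is at most
\[
2\Big(\sum\ell_k|\delta_k|\Big)^2\le2(\ell_i+\ell_j)\sum\ell_k\delta_k^2\le0.04\sum\ell_k\delta_k^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exchange}(b)]
Let $h_k:=c_k+3\theta c_k(1-2y_k)+1.7a_k$ for $k=i,j$. Since $\theta\le\frac1{300}$ and $\ell_k\le\frac1{100}$,
\begin{equation}\label{e:h}
|h_k|\le1.01c_k+3.4\ell_k\le1.05 .
\end{equation}
The numbers $h_k$ do not depend on $\delta$, so $L:=\sum h_k\xi_k$ has mean zero. We use Lemma~\ref{l:psi}, and then substitute $\delta_k=\xi_k+1.52\,\ell_k\delta_k^2$ in the linear term:
\begin{align*}
\Phi(y')-\Phi(y)&\le\sum h_k\delta_k-\sum(3\theta c_k+1.632\,\ell_k)\delta_k^2\\
&\le L-\theta\sum(3c_k+8\ell_k)\delta_k^2 .
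\end{align*}
The second line uses $1.632-1.52\cdot1.05=0.036\ge8\theta$. On the other hand, $|\xi_k|\le1.02|\delta_k|$ and~\eqref{e:h} give $|L|\le3$ and
\[
L^2\le2\sum h_k^2\xi_k^2\le2.2\sum(1.01c_k+3.4\ell_k)\delta_k^2\le\sum(3c_k+8\ell_k)\delta_k^2 .
\]
Hence $\Phi(y')-\Phi(y)\le L-\theta L^2$. As $e^{t-t^2}\le1+t$ for $|t|\le\frac12$, we conclude that
\[
\E\,e^{\theta(\Phi(y')-\Phi(y))}\le\E\,e^{\theta L-(\theta L)^2}\le\E[1+\theta L]=1.\qedhere
\]
\end{proof}

\subsection{Analysis of the Sampling Phase}\label{ss:sample}

\begin{proof}[Proof of Proposition~\ref{p:sample}(a)]
The adjugate of a positive semidefinite matrix is positive semidefinite. So for A-design, \eqref{e:minors} gives
\[
\E_{\nu_y}f(z)=\sum_{z:\,M(z)\succ0}\mu_y(z)\frac{\tr\adj M(z)}{\det M(y)}\le\frac{\tr\adj M(y)}{\det M(y)}=f(y).
\]
For D-design, the definition of $\nu_y$ gives $\E_{\nu_y}[1/\det M(z)]\le1/\det M(y)$, and we apply Jensen's inequality to $t\mapsto t^{1/d}$.
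\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sample}(b)]
All but at most two fractional entries have $\ell_k>\frac1{100}$, so
\[
V:=\sum_{k=1}^ny_k(1-y_k)\le100\,\Psi(y)+\tfrac12 .
\]
Let $K:=\E_{\mu_y}e^{s\inner cz}$. We apply $e^t\le1+t+t^2$, valid for $|t|\le1$, to each of the independent mean-zero variables $sc_k(z_k-y_k)$. This gives $K\le\exp(s\inner cy+s^2V)$.

An exponential tilt of a product distribution is again a product distribution. Explicitly, $\mu_y(z)e^{s\inner cz}=K\mu_{y+\delta}(z)$, where
\[
\delta_k:=\frac{y_k(1-y_k)(e^{sc_k}-1)}{1+y_k(e^{sc_k}-1)},\qquad\text{so that}\qquad 0\le\delta_k\le1.1s\,y_k(1-y_k).
\]
By~\eqref{e:minors} and~\eqref{e:delta},
\[
\E_{\nu_y}e^{s\inner cz}=K\,\frac{\det M(y+\delta)}{\det M(y)}=K\det(I+\Delta)\le Ke^{\tr\Delta}\le Ke^{1.1s\Psi(y)} .
\]
Since $100s=\frac12$, the right hand side is at most
\[
\exp\big(s\inner cy+1.6s\,\Psi(y)+s^2/2\big)\le\tfrac32\,e^{s\Phi(y)}.\qedhere
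\]
\end{proof}

\end{document}
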